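\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of a 2D maximal inequality]
{An elementary proof of a maximal inequality for 2D fractional order Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Yang and Zheng proved that the local maximal operator of the Schr\"odinger flow of order $\alpha>1$ maps $H^s(\R^2)$ to $L^2$ when $s>\frac38$. We give a short, self-contained proof. It uses no wave packets, no bilinear or multilinear restriction theorem and no decoupling. After a $TT^*$ expansion, a linear change of the frequency variables turns the interaction between distant times into a nondegenerate oscillatory integral on $\R^3$. H\"ormander's $L^2$ estimate for that integral supplies the whole gain.
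\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Let $\alpha>1$. The Schr\"odinger flow of order $\alpha$ is
\[
U(t)f(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^\alpha)}\widehat f(\xi)\,d\xi .
\]
We are concerned with the range of $s$ in which
\begin{equation}\label{max}
\Bigl\|\sup_{0<t<1}|U(t)f|\Bigr\|_{L^2(B(0,1))}\le C_{\alpha,s,d}\|f\|_{H^s(\R^d)} .
\end{equation}
Whenever \eqref{max} holds, $U(t)f\to f$ almost everywhere as $t\to0$ for each $f\in H^s(\R^d)$.

For $\alpha=2$ the question is due to Carleson \cite{Cr}. In one dimension the answer is $s\ge\frac14$, by his work and that of Dahlberg and Kenig \cite{DK}. Sj\"olin \cite{S} and Vega \cite{V} showed that $s>\frac12$ suffices in every dimension. In the plane, Bourgain \cite{B1} was the first to go below $\frac12$. After the improvements in \cite{MVV,TV,T}, Lee \cite{L1} reached $s>\frac38$ by adapting the wave packet argument behind the bilinear restriction theorems of Wolff \cite{W} and Tao \cite{T}. Other proofs of Lee's bound were given by Shao \cite{Sh}, along the same lines, and by Bourgain \cite{B2}, using multilinear restriction. The threshold is now known to be $\frac{d}{2(d+1)}$, by \cite{B3,DGL,DZ}, and convergence at the planar endpoint is announced in \cite{O}.

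For general $\alpha>1$ and $d=2$, Sj\"olin \cite{S} obtained $s=\frac12$. Miao, Yang and Zheng \cite{MYZ} lowered this to $s>\frac38$. They extended the Bourgain--Guth decomposition \cite{BG} and Lee's time localization to the symbol $|\xi|^\alpha$, and then applied the multilinear restriction theorem \cite{BCT}. Later Cho and Ko \cite{CK} obtained $s>\frac13$ by polynomial partitioning and the decoupling theorem \cite{BD}. Our purpose is to prove the main theorem of \cite{MYZ} by elementary means.

\begin{thm}\label{main}
Let $d=2$, $\alpha>1$ and $s>\frac38$. Then \eqref{max} holds, even with the supremum taken over all $t\in\R$.
\end{thm}

\begin{rem}
The contribution here is the proof; the method does not reach the exponent $\frac13$ of \cite{CK}. The only oscillatory integral theorem we need is H\"ormander's $L^2$ estimate \cite{H}, and its few lines of proof are included.
\end{rem}

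Here is the idea. After scaling, we must bound the operator $E^*wE$, where $E$ is the extension operator and $w$ is a weight concentrated near the graph of a function of $x$. The expansion of $\|E^*wEf\|_2^2$ contains two copies of $w$ and two copies of $f$. It involves one output frequency $\eta$ and two input frequencies $\eta-a$ and $\eta-b$. We hold fixed the fourth vertex $\zeta=\eta-a-b$ of the parallelogram that these three points determine. Each copy of $w$ then depends on the same variables as the \emph{other} copy of $f$, and we treat their product as a single $L^2$ function. For $\alpha=2$, what remains is a bilinear form in $(a,t)$ and $(b,t')$ with phase
\[
2(t'-t)\,a\cdot b .
\]
This phase is nondegenerate when $t\neq t'$ and $a\cdot b\ne0$, so H\"ormander's estimate controls the interaction between distant times. The interaction between nearby times is controlled by the maximal inequality at a smaller scale.

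Several ingredients are borrowed. The linearization is the Kolmogorov--Seliverstov--Plessner method, as in \cite{Cr,S}. Separating near from far interactions, and bootstrapping the exponent, is Wolff's induction on scales \cite{W}, used for this problem in \cite{L1,Sh}. Lemma \ref{near} is a form of Lee's localization lemma \cite{L1}; it is proved by $TT^*$, in the spirit of \cite{CLV}. Our decomposition of the weight plays the role of the Whitney decomposition in \cite{TVV}. Finally, Lemma \ref{far} takes the place of the combinatorial $L^2$ estimate for wave packets in \cite{T}, and gives the same gain. Its proof by the regrouping just described appears to be new.

Section \ref{prelim} states the two lemmas and reduces the theorem to unit frequencies. Section \ref{pfmain} deduces the theorem from the lemmas, which are proved in Sections \ref{pfnear} and \ref{pffar}.

\section{Preliminaries}\label{prelim}

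\subsection{Notations}
From now on $d=2$.

\noindent$\diamond$ Points of $\R^3$ are written $z=(x,t)$ and $z'=(x',t')$, with $x,x'\in\R^2$.

\noindent$\diamond$ In any dimension, $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and likewise for measures. For a function $G$ on $\R^3$, the transform in $x$ alone is $\widetilde G(a,t)=\int e^{-ix\cdot a}G(x,t)\,dx$. We also put $\|G\|_*=\sup_x\int|G(x,t)|\,dt$.

\noindent$\diamond$ $\mathcal I=\{\xi\in\R^2:\frac12\le|\xi|\le2\}$. We fix $\chi\in C_c^\infty(B(0,4))$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal I$.

\noindent$\diamond$ We fix an even function $\beta_0\in C_c^\infty((-2,2))$ with $0\le\beta_0\le1$ and $\beta_0=1$ on $[-1,1]$. Then $\beta(t)=\beta_0(t)-\beta_0(2t)$ is supported in $\frac12\le|t|\le2$.

\noindent$\diamond$ Squares have sides parallel to the axes. Constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$ and the fixed auxiliary functions, unless a subscript says otherwise.

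\subsection{The extension operator and two lemmas}
Fix a real function $\phi\in C^\infty(\R^2)$ which equals $|\xi|^\alpha$ on $\mathcal I$, has bounded derivatives of every order $\ge2$, and satisfies
\begin{equation}\label{convex}
\Lambda^{-1}I\le\nabla^2\phi(\xi)\le\Lambda I\qquad(\xi\in\R^2)
\end{equation}
for some $\Lambda\ge1$. To construct it, use $\alpha>1$ to extend $v(\rho)=\alpha\rho^{\alpha-1}$ from $[\frac12,2]$ to a smooth function on $[0,\infty)$ with $v'>0$, equal to a multiple of $\rho$ near $0$ and near $\infty$. Put $\phi(\xi)=c+\int_0^{|\xi|}v$ with the appropriate constant $c$. The eigenvalues of $\nabla^2\phi$ are $v'(|\xi|)$ and $v(|\xi|)/|\xi|$, so \eqref{convex} holds. We set
\[
\Sigma(\xi)=(\xi,\phi(\xi)),\qquad L=\sup_{B(0,4)}|\nabla\phi|,\qquad c_0=\tfrac1{32}\Lambda^{-4}.
\]

For $f\in L^2(\R^2)$ and $G\in L^1(\R^3)$ define
\[
Ef(z)=\int e^{iz\cdot\Sigma(\xi)}\chi(\xi)f(\xi)\,d\xi,\qquad
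E^*G(\eta)=\chi(\eta)\int e^{-iz\cdot\Sigma(\eta)}G(z)\,dz .
\]
The function $Ef$ is continuous, and $\|Ef\|_\infty\lesssim\|f\|_2$. For $R\ge1$, let $M(R)$ be the least constant such that
\begin{equation}\label{defM}
\int_Q\sup_{t\in\R}|Ef(x,t)|^2\,dx\le M(R)\|f\|_2^2
\end{equation}
for all $f$ and all squares $Q$ of side $R$. Clearly $1\lesssim M(R)\lesssim R^2$.

With $K(z)=\int e^{iz\cdot\Sigma(\eta)}\chi(\eta)^2\,d\eta$, we have
\[
\|E^*G\|_2^2=\iint K(z'-z)G(z)\overline{G(z')}\,dz\,dz' .
\]
Let $\mathcal N_r(G)$ be this integral with the factor $\beta_0((t-t')/r)$ inserted, and let $\mathcal D_\rho(G)$ be the same integral with the factor $\beta((t-t')/\rho)$ inserted. By telescoping and dominated convergence,
\begin{equation}\label{split}
\|E^*G\|_2^2=\mathcal N_r(G)+\sum_{j\ge1}\mathcal D_{2^jr}(G).
\end{equation}
The two lemmas below estimate the two kinds of terms.

\begin{lem}[Nearby times]\label{near}
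Let $r\ge1$, $u\in L^\infty(\R^3)$ and $w\in L^1(\R^3)$ with $\|w\|_*<\infty$. Then
\[
|\mathcal N_r(wu)|\lesssim M(r)\,\|w\|_*\int|u|^2|w|\,dz .
\]
\end{lem}

\begin{lem}[Distant times]\label{far}
Let $0<\delta\le8$ and $a_0\in\mathcal I$. Suppose that $w\in L^1\cap L^2(\R^3)$ and that $\widetilde w(a,t)=0$ for $|a/\delta-a_0|>c_0$. Then for all $\rho>0$ and $f\in L^2(\R^2)$,
\[
|\mathcal D_\rho(wEf)|\lesssim\rho^{-1/2}\delta^{-1}\|w\|_2^2\,\|f\|_2^2 .
\]
\end{lem}

\subsection{A primary reduction of the problem}
Theorem \ref{main} is a consequence of the bound
\begin{equation}\label{goal}
M(R)\lesssim_\e R^{\frac34+\e}\qquad(R\ge1,\ \e>0).
\end{equation}
Indeed, suppose that $\widehat f$ is supported in $R/2\le|\xi|\le2R$, and put $g(\xi)=(2\pi)^{-2}R\widehat f(R\xi)$. Then $U(t)f(x)=R\,Eg(Rx,R^\alpha t)$ and $\|g\|_2\le\|f\|_2$, so
\[
\int_{B(0,1)}\sup_{t\in\R}|U(t)f|^2\,dx\le M(2R)\|f\|_2^2 .
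\]
For general $f\in H^s$, let $f_0$ be the part with frequencies $|\xi|<1$, and let $f_j$ be the part with frequencies $2^{j-1}\le|\xi|<2^j$. Since $|U(t)f_0|\lesssim\|f_0\|_2$, \eqref{goal} with $\e=s-\frac38$ gives
\[
\sum_{j\ge0}\Bigl\|\sup_{t\in\R}|U(t)f_j|\Bigr\|_{L^2(B(0,1))}
\lesssim_s\sum_{j\ge0}2^{j(\frac38+\frac\e2)}\|f_j\|_2\lesssim_s\|f\|_{H^s}.
\]
Thus $U(t)f(x)=\sum_jU(t)f_j(x)$ converges uniformly in $t$ for almost every $x\in B(0,1)$, and the theorem follows.

\section{Proof of the main result}\label{pfmain}

We shall obtain \eqref{goal} from the inequality
\begin{equation}\label{rec}
M(R)\lesssim(\log R)^2M(r)+(\log R)\,r^{-1/4}R\qquad(1\le r\le R,\ R\ge2).
\end{equation}

\subsection{The proof of \eqref{rec}}
Let $\|f\|_2=1$ and $u=Ef$. Let $Q$ be a square of side $R$, let $\tau:Q\to\R$ be measurable, and define a measure $\mu$ on $\R^3$ by
\[
\int G\,d\mu=\int_QG(y,\tau(y))\,dy .
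\]
Since $u$ is continuous, $M(R)$ is the supremum of $\int|u|^2\,d\mu$ over all such $f$, $Q$ and $\tau$.

\medskip
$\bullet$ \textbf{Decomposition of $\mu$.}
With $h=\chi f$,
\begin{equation}\label{form}
\int|u|^2\,d\mu=\iint\widehat\mu\bigl(\Sigma(\eta)-\Sigma(\xi)\bigr)\,h(\xi)\overline{h(\eta)}\,d\xi\,d\eta .
\end{equation}
Write $\beta(|a|)$ as a finite sum $\sum_\nu P_\nu(a)$, where each $P_\nu$ is smooth and supported in a disc $|a-a_\nu|\le c_0$ with $a_\nu\in\mathcal I$. Let $\delta$ run over the powers of $2$ in $[R^{-1},8]$. There are $O(\log R)$ pairs $(\delta,\nu)$. For $|a|\le8$, the function
\[
1-\sum_{\delta,\nu}P_\nu(a/\delta)
\]
takes values in $[0,1]$, and it vanishes unless $|a|\le2/R$. We insert this partition of unity in \eqref{form}, with $a=\eta-\xi$. Since $|\widehat\mu|\le R^2$, Schur's test shows that the piece with $|a|\le2/R$ is $O(1)$.

For the other pieces, define $k_\nu\in\mathcal S(\R^3)$ and the weights $w_{\delta,\nu}$ by
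\[
\widehat{k_\nu}(a,\sigma)=P_\nu(a)\,\beta_0\Bigl(\frac{\sigma}{3L}\Bigr),\qquad
w_{\delta,\nu}=\bigl(\delta^3k_\nu(\delta\,\cdot)\bigr)*\mu .
\]
If $\xi,\eta\in B(0,4)$ and $P_\nu((\eta-\xi)/\delta)\ne0$, then $|\phi(\eta)-\phi(\xi)|\le3L\delta$. So the factor $\beta_0$ equals $1$ at all the relevant points, and
\begin{equation}\label{decomp}
\int|u|^2\,d\mu=\sum_{\delta,\nu}\int|u|^2\,w_{\delta,\nu}\,dz+O(1).
\end{equation}

\medskip
$\bullet$ \textbf{Bounds for one weight.}
Fix $(\delta,\nu)$, and write $w=w_{\delta,\nu}$ and $k=\delta^3k_\nu(\delta\,\cdot)$. Then
\[
w(x,t)=\int_Qk\bigl(x-y,t-\tau(y)\bigr)\,dy ,
\]
and $w$ has the Fourier support required in Lemma \ref{far}, with $a_0=a_\nu$. We claim that
\begin{equation}\label{three}
\|w\|_*\lesssim1,\qquad\|w\|_2^2\lesssim\delta R^2,\qquad\int|u|^2|w|\,dz\lesssim M(R).
\end{equation}
The first bound holds because $\|w\|_*\le\|k\|_1\lesssim1$. The second follows from $\|w\|_1\le R^2\|k\|_1$ and
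\[
\|w\|_\infty\le\int_{\R^2}\sup_t|k(y,t)|\,dy\lesssim\delta .
\]
For the third, apply \eqref{defM} to the translates of $Q$:
\[
\int|u|^2|w|\,dz\le\int|k(z')|\int|u(z+z')|^2\,d\mu(z)\,dz'\le\|k\|_1M(R).
\]

\medskip
$\bullet$ \textbf{Summation.}
We have $\int|u|^2w\,dz=\langle E^*(wu),f\rangle$. Hence \eqref{split}, Lemmas \ref{near} and \ref{far}, and \eqref{three} give
\begin{align*}
\Bigl|\int|u|^2w\,dz\Bigr|^2\le\|E^*(wu)\|_2^2
&\lesssim M(r)M(R)+\sum_{j\ge1}(2^jr)^{-1/2}\,\delta^{-1}\cdot\delta R^2\\
&\lesssim M(r)M(R)+r^{-1/2}R^2 .
\end{align*}
Insert this in \eqref{decomp} and take the supremum over $f$, $Q$ and $\tau$. Since $r^{-1/4}R\ge1$, we get
\[
M(R)\lesssim(\log R)\bigl(M(r)^{1/2}M(R)^{1/2}+r^{-1/4}R\bigr).
\]
As $M(R)$ is finite, the arithmetic-geometric mean inequality yields \eqref{rec}.

\subsection{The proof of \eqref{goal}}
Let
\[
\gamma=\limsup_{R\to\infty}\frac{\log M(R)}{\log R}\in[0,2].
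\]
For $0<\theta<1$, the choice $r=R^\theta$ in \eqref{rec} shows that
\[
\gamma\le\max\bigl\{\theta\gamma,\ 1-\tfrac\theta4\bigr\}.
\]
If $\gamma>0$, then $\theta\gamma<\gamma$, and so $\gamma\le1-\frac\theta4$. Letting $\theta\to1$ gives $\gamma\le\frac34$. This is \eqref{goal}, and Theorem \ref{main} is proved once the two lemmas are.\qed

\section{Proof of Lemma \ref{near}}\label{pfnear}

We may assume that $\|w\|_*=1$. For $n\in\Z^2$ put
\[
S_n=\bigl(rn+[0,r)^2\bigr)\times\R,\qquad G_n=wu\,\mathbf 1_{S_n},\qquad b_n^2=\int_{S_n}|u|^2|w|\,dz .
\]
Then $\mathcal N_r(wu)=\sum_{n,m}I_{n,m}$, where
\[
I_{n,m}=\iint\beta_0\Bigl(\frac{t-t'}r\Bigr)K(z'-z)\,G_n(z)\overline{G_m(z')}\,dz\,dz' .
\]
By Schur's test it is enough to show that
\begin{equation}\label{Inm}
|I_{n,m}|\lesssim M(r)\,(1+|n-m|)^{-3}\,b_nb_m .
\end{equation}

\subsection{The case $|n-m|\le8L+4$}
For $g\in L^2(\R^2)$ and $\sigma\in\R$, the Cauchy--Schwarz inequality and \eqref{defM} give
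\[
|\langle E^*(e^{i\sigma t}G_n),g\rangle|\le b_n\Bigl(\int_{S_n}|Eg|^2|w|\,dz\Bigr)^{1/2}\le b_nM(r)^{1/2}\|g\|_2 .
\]
Thus $\|E^*(e^{i\sigma t}G_n)\|_2\le M(r)^{1/2}b_n$ for every $\sigma$. By Fourier inversion,
\[
I_{n,m}=\frac1{2\pi}\int\widehat{\beta_0}(\sigma)\,
\bigl\langle E^*(e^{i\sigma t/r}G_n),E^*(e^{i\sigma t/r}G_m)\bigr\rangle\,d\sigma .
\]
Hence $|I_{n,m}|\lesssim M(r)b_nb_m$, which is \eqref{Inm} in this case.

\subsection{The case $|n-m|>8L+4$}
On the support of the integrand,
\[
|x-x'|\ge\tfrac12r|n-m|\ge4Lr\ge2L|t-t'| .
\]
So the phase $(z'-z)\cdot\Sigma(\eta)$ has $\eta$-gradient of length at least $\frac12|x-x'|$ on the support of $\chi$, and all its $\eta$-derivatives there are $O(|x-x'|)$. Three integrations by parts give $|K(z'-z)|\lesssim(r|n-m|)^{-3}$. Also $\|G_n\|_1\le rb_n$, by Cauchy--Schwarz. Therefore
\[
|I_{n,m}|\lesssim r^{-1}|n-m|^{-3}b_nb_m ,
\]
and \eqref{Inm} follows because $r^{-1}\le1\lesssim M(r)$.\qed

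\section{Proof of Lemma \ref{far}}\label{pffar}

\subsection{An auxiliary lemma}
We use H\"ormander's estimate \cite{H} in the following form. The standard proof is recalled to make the uniformity of the constant clear.

\begin{lem}\label{hor}
Let $B=B(0,10)\subset\R^3$. Let $\Psi\in C^\infty(\overline B\times\overline B)$ be real, and let $A\in C_c^\infty(B\times B)$. Suppose that $|\det\partial_X\partial_Y\Psi|\ge c>0$ on the support of $A$. Then for every $\lambda>0$,
\[
\Bigl|\iint e^{i\lambda\Psi(X,Y)}A(X,Y)F_1(X)\overline{F_2(Y)}\,dX\,dY\Bigr|\le C\lambda^{-3/2}\|F_1\|_2\|F_2\|_2 .
\]
The constant $C$ depends only on $c$ and on upper bounds for finitely many derivatives of $\Psi$ and $A$.
\end{lem}

\begin{proof}
In this proof, constants depend only on the stated quantities. By a partition of unity, we may assume that the $X$-support of $A$ has small diameter. Let $SF(Y)=\int e^{i\lambda\Psi(X,Y)}A(X,Y)F(X)\,dX$. The kernel of $S^*S$ is
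\[
\int e^{i\lambda[\Psi(X,Y)-\Psi(X',Y)]}A(X,Y)\overline{A(X',Y)}\,dY .
\]
By Taylor's formula, the expression in brackets has $Y$-gradient of length $\gtrsim|X-X'|$ on the support of the integrand, and its $Y$-derivatives are $O(|X-X'|)$. Four integrations by parts bound the kernel by a constant times $(1+\lambda|X-X'|)^{-4}$. Schur's test gives $\|S^*S\|\lesssim\lambda^{-3}$.
\end{proof}

\subsection{Regrouping the four factors}
Put $h=\chi f$ and $G=wEf$. Then
\[
\widetilde G(\eta,t)=\int\widetilde w(a,t)\,e^{it\phi(\eta-a)}h(\eta-a)\,da .
\]
Substituting the definition of $K$ in $\mathcal D_\rho(G)$ and integrating in $x$ and $x'$, we find
\begin{multline*}
\mathcal D_\rho(G)=\int\chi(\eta)^2\beta\Bigl(\frac{t-t'}\rho\Bigr)
e^{-it[\phi(\eta)-\phi(\eta-a)]+it'[\phi(\eta)-\phi(\eta-b)]}\\
\times\widetilde w(a,t)\,h(\eta-a)\,\overline{\widetilde w(b,t')\,h(\eta-b)}\;d\eta\,da\,db\,dt\,dt' .
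\end{multline*}
This integral converges absolutely, since $|\widetilde w(a,t)|\le\|w(\cdot,t)\|_1$ and $h\in L^1$.

Now substitute $\eta=\zeta+a+b$, so that
\[
h(\eta-a)=h(\zeta+b),\qquad h(\eta-b)=h(\zeta+a).
\]
In terms of the second difference
\[
\psi_\zeta(a,b)=\phi(\zeta+a+b)-\phi(\zeta+a)-\phi(\zeta+b)+\phi(\zeta),
\]
the phase becomes
\[
(t'-t)\psi_\zeta(a,b)-t[\phi(\zeta+a)-\phi(\zeta)]+t'[\phi(\zeta+b)-\phi(\zeta)] .
\]
We collect the factors that depend on $(a,t)$ but not on $(b,t')$:
\[
F_\zeta(a,t)=e^{-it[\phi(\zeta+a)-\phi(\zeta)]}\,\widetilde w(a,t)\,\overline{h(\zeta+a)} .
\]
The corresponding factors in $(b,t')$ form $\overline{F_\zeta(b,t')}$. Therefore
\begin{equation}\label{regroup}
\mathcal D_\rho(G)=\int_{\R^2}J_\zeta(F_\zeta)\,d\zeta ,
\end{equation}
where
\[
J_\zeta(F)=\int e^{i(t'-t)\psi_\zeta(a,b)}\beta\Bigl(\frac{t-t'}\rho\Bigr)\chi(\zeta+a+b)^2F(a,t)\overline{F(b,t')}\,da\,dt\,db\,dt' .
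\]
By the theorems of Fubini and Plancherel,
\begin{equation}\label{planch}
\int\|F_\zeta\|_2^2\,d\zeta=\|\widetilde w\|_2^2\,\|h\|_2^2\le4\pi^2\|w\|_2^2\,\|f\|_2^2 .
\end{equation}
In view of \eqref{regroup} and \eqref{planch}, it remains to prove that
\begin{equation}\label{fibre}
|J_\zeta(F)|\lesssim(\rho\delta^2)^{-1/2}\|F\|_2^2 ,
\end{equation}
uniformly in $\zeta$, for all $F\in L^2(\R^3)$ supported in $\{|a/\delta-a_0|\le c_0\}$.

\subsection{The proof of \eqref{fibre}}
Put $\lambda=\rho\delta^2$ and $F^\circ(a,t)=F(\delta a,\rho t)$, so that $\|F^\circ\|_2^2=\lambda^{-1}\|F\|_2^2$. After rescaling, $J_\zeta(F)=\lambda^2J^\circ$, where
\[
J^\circ=\int e^{i\lambda\Psi}\,\beta(t-t')\,\chi(\zeta+\delta a+\delta b)^2\,F^\circ(a,t)\overline{F^\circ(b,t')}\,da\,dt\,db\,dt' .
\]
Here $\Psi=(t'-t)\psi(a,b)$, with
\[
\psi(a,b)=\delta^{-2}\psi_\zeta(\delta a,\delta b)
=\int_0^1\!\!\int_0^1a\cdot\nabla^2\phi(\zeta+\theta\delta a+\theta'\delta b)\,b\;d\theta\,d\theta' .
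\]
So \eqref{fibre} is equivalent to $|J^\circ|\lesssim\lambda^{-3/2}\|F^\circ\|_2^2$.

Split $F^\circ$ into its restrictions $F_n$ to the slabs $n\le t<n+1$, $n\in\Z$. The pieces $F_n$ and $F_m$ interact only if $|n-m|\le2$. By Cauchy--Schwarz, it suffices to bound the contribution of one such pair by a constant times $\lambda^{-3/2}\|F_n\|_2\|F_m\|_2$. The kernel depends on $t$ and $t'$ only through $t-t'$, so we may take $n=0$. Then
\[
\kappa(a,t)=\beta_0(|a-a_0|/c_0)\,\beta_0(t/3)
\]
equals $1$ on the supports of both pieces. We apply Lemma \ref{hor} with $X=(a,t)$, $Y=(b,t')$ and
\[
A=\kappa(a,t)\,\kappa(b,t')\,\beta(t-t')\,\chi(\zeta+\delta a+\delta b)^2 .
\]
Since $\delta\le8$, the integral formula for $\psi$ shows that each derivative of $\Psi$ is bounded on $B\times B$, uniformly in $\zeta$, $\delta$ and $a_0$. The same is clearly true of $A$. Only the determinant condition has to be checked.

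Write $H=\partial_a\partial_b\psi=\nabla^2\phi(\zeta+\delta a+\delta b)$, and
\begin{align*}
p&=\nabla_a\psi=\delta^{-1}\bigl[\nabla\phi(\zeta+\delta a+\delta b)-\nabla\phi(\zeta+\delta a)\bigr],\\
q&=\nabla_b\psi=\delta^{-1}\bigl[\nabla\phi(\zeta+\delta a+\delta b)-\nabla\phi(\zeta+\delta b)\bigr].
\end{align*}
Then
\[
\det\partial_X\partial_Y\Psi=\det\begin{pmatrix}(t'-t)H&p\\-q^{T}&0\end{pmatrix}
=(t'-t)\,(\det H)\;q\cdot H^{-1}p .
\]
By \eqref{convex},
\[
\det H\ge\Lambda^{-2},\qquad|p|\ge\Lambda^{-1}|b|,\qquad|p-q|\le\Lambda|a-b| .
\]
On the support of $A$ we have $|t-t'|\ge\frac12$, $|b|\ge\frac14$ and $|a-b|\le4c_0\le\frac12\Lambda^{-4}|b|$. Consequently
\begin{equation}\label{positive}
q\cdot H^{-1}p\ge|p|\bigl(\Lambda^{-1}|p|-\Lambda|p-q|\bigr)\ge\tfrac12\Lambda^{-3}|b|^2 ,
\end{equation}
and $|\det\partial_X\partial_Y\Psi|\ge\frac1{64}\Lambda^{-5}$. Lemma \ref{hor} now gives \eqref{fibre}. This proves Lemma \ref{far}, and with it Theorem \ref{main}.\qed

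\begin{rem}
The determinant computation is the only step that uses the definiteness of $\nabla^2\phi$. Some such step is unavoidable, since for the symbol $\xi_1^2-\xi_2^2$ the maximal inequality fails when $s<\frac12$; see \cite{RVV}. The nonvanishing of the left side of \eqref{positive} is the kind of condition imposed in the bilinear restriction theorems of Lee \cite{L2} and Vargas \cite{Va}.
\end{rem}

\end{document}
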